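# A Short Proof of the Asymptotic Capacity of Double Blind $T$-Private Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** In double blind $T$-private information retrieval (DB-TPIR), two users retrieve one entry of a $K_1\times K_2$ array of messages held by $N$ servers. One user picks the row and the other picks the column. User $m$ hides its choice from the other user and from any $T_m$ servers. Lu, Jia and Jafar proved that the asymptotic capacity is $(1-(T_1+T_2)/N)^+$ under a bounded-latency constraint. We give a short, self-contained proof. The converse uses an arbitrary scheme to download the entire database and counts the answers, omitting repeats. It bounds every rate by $(1-(T_1+T_2)/N)^++1/\min(K_1,K_2)$, whatever the message size, so the latency constraint is unnecessary. The same count proves their conjecture that the asymptotic capacity with $M$ users and $X$-secure storage is $(1-(X+T_1+\cdots+T_M)/N)^+$.

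## I. Introduction

Private information retrieval (PIR) lets a user read a message from distributed servers without telling them which message it wants [1]. Its capacity is the largest possible ratio of message size to download size. The capacity is known for replicated storage [2] and for $T$ colluding servers [3]. In the limit of many messages it is also known for $X$-secure storage with $T$-private queries (XS-TPIR) [4].

Lu, Jia and Jafar [5] introduced $M$-way blind XS-TPIR (MB-XS-TPIR), in which each of $M$ users holds one coordinate of the desired address. They constructed a scheme of rate $1-(X+T_1+\cdots+T_M)/N$. Their main theorem says that this rate is asymptotically optimal for DB-TPIR ($M=2$, $X=0$) under *bounded latency*, meaning that the message size stays fixed while the number of messages grows. They conjectured asymptotic optimality for all $M$ and $X$. Zhu, Yan and Tang [6] later extended the construction to coded storage and faulty servers.

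The only converse for this theorem that we know of is the one in [5]. It runs the scheme on a database whose $q^{LK_1}$ columns list every possible vector of $K_1$ messages, each of $L$ symbols from $\mathbb F_q$. This produces an XS-TPIR scheme. The proof then applies the converse of [4], which takes four lemmas and includes a recursion over the messages based on Han's inequality. An argument on double limits completes it. The exponential size of the database is the reason for the latency constraint.

Our contribution replaces all of these steps by one count. Take three servers and $T_1=T_2=1$. By privacy, User 1 can request each row in turn without changing its query to Server 1. Likewise, User 2 can request each column without changing its query to Server 2. Now let them request all $K_1K_2$ messages. Server 1 needs to send only $K_2$ answers and Server 2 only $K_1$, yet the whole database is recovered. Almost all of it must therefore come from Server 3. We are free to let Server 3 be the server with the shortest answers, so the asymptotic rate is at most $1/3$.

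The idea of reusing shares to transmit a database in too few symbols comes from Barkol, Ishai and Weinreb [7]. They used it to rule out $d$-multiplicative secret sharing when $d$ unauthorized sets cover all the players. Here we leave some servers uncovered and measure what they must send, which gives a sharp rate bound for arbitrary schemes. Related rate bounds for *linear* homomorphic secret sharing appear in [8]. For one user, Jia and Jafar [9, Theorem 2] showed that any $N-X-T$ servers must asymptotically supply a full message's worth of symbols, and inequality (11) below is a multi-user version of that fact. The observation that one query to a server can serve every index also underlies the link between PIR and locally decodable codes; see [10].

We claim no novelty for achievability. The scheme is that of [5], built on Shamir sharing [11] and written in the Lagrange form of [6]. We include its short proof so that nothing needs to be imported.

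Section II defines the problem and Section III states the results. Section IV treats DB-TPIR, Section V treats the general case, and Section VI concludes.

*Notation:* We write $[a:b]=\{a,\ldots,b\}$, $(x)^+=\max(x,0)$ and $Y_{\mathcal I}=(Y_i)_{i\in\mathcal I}$. A prime denotes transposition, and $\mathbf e_K(k)$ is the $k$th standard basis vector of $\mathbb F_q^K$. Random variables are discrete and entropies are in $q$-ary units.

## II. Problem Statement: MB-XS-TPIR

We use the model of [5]. Let $\mathcal K=[1:K_1]\times\cdots\times[1:K_M]$ and $K=|\mathcal K|$. The database $\mathbf W=(\mathbf W(k))_{k\in\mathcal K}$ consists of independent messages, each uniform on $\mathbb F_q^L$. Server $n\in[1:N]$ stores $\mathbf S_n$, and $\mathbf S_{[1:N]}$ determines $\mathbf W$. When $X=0$, every $\mathbf S_n$ equals $\mathbf W$.

The servers share randomness $\widetilde Z$. User $m$ has private randomness $Z_m$ and an index $\theta_m$ that is uniform on $[1:K_m]$. The variables $\mathbf S_{[1:N]},\widetilde Z,\theta_1,\ldots,\theta_M,Z_1,\ldots,Z_M$ are mutually independent. Put $\theta=(\theta_1,\ldots,\theta_M)$.

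User $m$ sends Server $n$ a query $Q_n^{(m)}=Q_n^{(m)}(\theta_m,Z_m)$. The server returns to all users an answer $A_n$, which is a function of $\mathbf S_n$, $\widetilde Z$ and its $M$ queries. For every $m$, and all sets of servers with $|\mathcal X|\le X$ and $|\mathcal T|\le T_m$, a scheme must satisfy

$$\text{[Security]}\qquad I(\mathbf W;\mathbf S_{\mathcal X})=0,\tag{1}$$

$$\text{[Privacy]}\qquad I\big(\theta_m;Q^{(1)}_{\mathcal T},\ldots,Q^{(M)}_{\mathcal T}\mid \mathbf S_{\mathcal T},\widetilde Z\big)=0,\tag{2}$$

$$\text{[Inter-user privacy]}\qquad I\big(\theta_{[1:M]\setminus\{m\}};A_{[1:N]}\mid\theta_m,Z_m,\mathbf W(\theta)\big)=0,\tag{3}$$

$$\text{[Correctness]}\qquad H\big(\mathbf W(\theta)\mid A_{[1:N]},\theta_m,Z_m\big)=0.\tag{4}$$

By independence, the left side of (2) equals $I(\theta_m;Q^{(m)}_{\mathcal T})$. So (2) says exactly that $Q^{(m)}_{\mathcal T}(i,Z_m)$ has the same distribution for every $i\in[1:K_m]$.

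The rate is $R=L/D$, where $D$ is the maximum total number of $q$-ary symbols downloaded. The converse uses only the standard fact that the entropy of an answer is at most its expected length:

$$\sum_{n=1}^N d_n\le D,\qquad\text{where } d_n=H\big(A_n\mid\theta,Z_{[1:M]}\big).\tag{5}$$

This is the usual accounting, also used in [4], in which answer lengths carry no free information. It covers fixed lengths, lengths determined by the queries, and prefix-free answers. It remains valid if $D$ is the expected download. We write $d(\mathcal I)=\sum_{n\in\mathcal I}d_n$.

Fix $N,X,T_1,\ldots,T_M$. Let $R^*(q,L,K_1,\ldots,K_M)$ be the supremum of achievable rates, taken to be $0$ if no scheme exists, and let $K_{\min}=\min_mK_m$. The asymptotic capacities with and without bounded latency are

$$C^{\infty,b.l.}=\sup_{q,L}\ \lim_{K_{\min}\to\infty}R^*,\qquad\qquad C^{\infty}=\lim_{K_{\min}\to\infty}\ \sup_{q,L}R^*.$$

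Our proofs apply whether these limits are read as upper or lower limits. DB-TPIR is the case $M=2$, $X=0$.

## III. Results

The first theorem contains Theorem 1 of [5].

**Theorem 1.** *For DB-TPIR, let $\rho=\left(1-\frac{T_1+T_2}{N}\right)^+$.*

*(a) For all $q,L,K_1,K_2$, every scheme has rate $R\le\rho+1/K_{\min}$.*

*(b) If $\rho>0$, then rate $\rho$ is achievable for all $K_1,K_2$, with $L=\rho N$ and any prime power $q\ge N+L$.*

*Consequently,*
$$C^{\infty,b.l.}_{\text{DB-TPIR}}=C^{\infty}_{\text{DB-TPIR}}=\left(1-\frac{T_1+T_2}{N}\right)^+.$$

The consequence is immediate, because the bound in (a) does not depend on $q,L$, and the choice of $q,L$ in (b) does not depend on $K_1,K_2$. Parts (a) and (b) are proved in Section IV.

The second theorem contains Theorem 2 of [5] and supplies the converse conjectured there. It is proved in Section V.

**Theorem 2.** *For MB-XS-TPIR, statements (a) and (b) hold for all $K_1,\ldots,K_M$ with*
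$$\rho=\left(1-\frac{X+T_1+\cdots+T_M}{N}\right)^+.$$
*Consequently, $C^{\infty,b.l.}=C^\infty=\rho$.*

## IV. Asymptotic Capacity of DB-TPIR

### A. Theorem 1: Converse

Take any scheme. Let $\mathcal B$ consist of the $\rho N=(N-T_1-T_2)^+$ servers with the smallest $d_n$. By (5), $d(\mathcal B)\le\rho D$. Split the remaining servers into sets $\mathcal T_1,\mathcal T_2$ with $|\mathcal T_m|\le T_m$.

*Reuse the queries.* For each user $m$ we construct random variables $Z_m^1,\ldots,Z_m^{K_m}$, each distributed as $Z_m$, such that

$$Q^{(m)}_{\mathcal T_m}(1,Z_m^1)=Q^{(m)}_{\mathcal T_m}(2,Z_m^2)=\cdots=Q^{(m)}_{\mathcal T_m}(K_m,Z_m^{K_m}).\tag{6}$$

By privacy, the distribution of $Q^{(m)}_{\mathcal T_m}(i,Z_m)$ does not depend on $i$. Draw one value $v$ from it. Then draw each $Z_m^i$ from the distribution of $Z_m$ conditioned on $Q^{(m)}_{\mathcal T_m}(i,Z_m)=v$. Do this independently for the two users, and independently of $(\mathbf W,\widetilde Z)$. Let $U$ be the collection of all the $Z_m^i$.

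*Request every message.* For each pair $(i,j)$, run the scheme with user inputs $(i,Z_1^i)$ and $(j,Z_2^j)$, always with the same $\mathbf W$ and $\widetilde Z$. Let $A_n^{ij}$ be the answer of Server $n$, and let $\mathbf A_n=(A_n^{ij})_{i,j}$ be its $K_1\times K_2$ array of answers.

Run $(i,j)$ is distributed as a real execution conditioned on $\theta=(i,j)$. By correctness, $U$ and $\mathbf A_1,\ldots,\mathbf A_N$ therefore determine all of $\mathbf W$. Also,

$$\sum_{i,j}H(A_n^{ij}\mid U)\le\sum_{i,j}H(A_n^{ij}\mid Z_1^i,Z_2^j)=K_1K_2\,d_n.\tag{7}$$

*Count the answers.* The entropy $H(\mathbf A_n\mid U)$ is at most the left side of (7), with repeated entries counted only once. By (6), the $K_1$ rows of $\mathbf A_n$ are identical if $n\in\mathcal T_1$, and its $K_2$ columns are identical if $n\in\mathcal T_2$. In these cases, omitting repeats divides the sum by $K_1$ and by $K_2$, respectively. Hence

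$$K_1K_2L=H(\mathbf W\mid U)\le\sum_{n=1}^NH(\mathbf A_n\mid U)\le K_1K_2\left(d(\mathcal B)+\frac{d(\mathcal T_1)}{K_1}+\frac{d(\mathcal T_2)}{K_2}\right).\tag{8}$$

Thus $L\le\rho D+D/K_{\min}$, which is (a). $\square$

### B. Theorem 1: Achievability

Let $L=N-T_1-T_2>0$, and fix distinct elements $f_1,\ldots,f_L,\alpha_1,\ldots,\alpha_N$ of $\mathbb F_q$. Let $\lambda_l(x)$ be the polynomial of degree $L-1$ that equals $1$ at $f_l$ and $0$ at the other $f_{l'}$. Let $\mathbf W^{(l)}$ be the $K_1\times K_2$ matrix formed by the $l$th symbols of the messages.

The randomness $Z_m$ consists of independent uniform polynomials $\mathbf z_{m,1},\ldots,\mathbf z_{m,L}$ of degree less than $T_m$, with coefficients in $\mathbb F_q^{K_m}$. User $m$ forms

$$\mathbf u_{m,l}(x)=\mathbf e_{K_m}(\theta_m)+(x-f_l)\,\mathbf z_{m,l}(x),\qquad l\in[1:L],\tag{9}$$

and sends their values at $\alpha_n$ to Server $n$. The common randomness $\widetilde Z(x)$ is uniform among the polynomials of degree less than $N$ that vanish at $f_1,\ldots,f_L$. Server $n$ computes and returns the single symbol $P(\alpha_n)$, where

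$$P(x)=\widetilde Z(x)+\sum_{l=1}^L\lambda_l(x)\,\mathbf u_{1,l}(x)'\,\mathbf W^{(l)}\,\mathbf u_{2,l}(x).\tag{10}$$

*Correctness.* The degree of $P$ is at most $L-1+T_1+T_2=N-1$, so the $N$ answers determine $P$. The desired symbols are $P(f_l)=\mathbf W^{(l)}(\theta)$.

*Privacy.* By interpolation, the values of $\mathbf z_{m,l}$ at any $T_m$ distinct points are independent and uniform. Since $\alpha_n\ne f_l$, the queries of User $m$ to any $T_m$ servers are uniform whatever $\theta_m$ is.

*Inter-user privacy.* Fix all the random variables except $\widetilde Z$. Then $P$ is uniform among the polynomials of degree less than $N$ with $P(f_l)=\mathbf W^{(l)}(\theta)$ for all $l$. This distribution depends only on $\mathbf W(\theta)$. Hence $I(\theta,Z_{[1:M]};A_{[1:N]}\mid\mathbf W(\theta))=0$, and (3) follows by the chain rule.

The rate is $L/N=\rho$. This proves (b) and completes the proof of Theorem 1. $\square$

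### C. Examples for Illustration

*1) The count for $N=3$, $T_1=T_2=1$, $K_1=K_2=3$.* Suppose that each answer is one symbol, and take $\mathcal T_1=\{1\}$, $\mathcal T_2=\{2\}$, $\mathcal B=\{3\}$. In the nine runs, the three servers answer as follows.

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $i=1$ | $a_1,\ b_1,\ c_{11}$ | $a_2,\ b_1,\ c_{12}$ | $a_3,\ b_1,\ c_{13}$ |
| $i=2$ | $a_1,\ b_2,\ c_{21}$ | $a_2,\ b_2,\ c_{22}$ | $a_3,\ b_2,\ c_{23}$ |
| $i=3$ | $a_1,\ b_3,\ c_{31}$ | $a_2,\ b_3,\ c_{32}$ | $a_3,\ b_3,\ c_{33}$ |

These $3+3+9=15$ symbols determine $9L$ independent symbols. So $L=1$ and the rate is $1/3$.

*2) A rate above $\rho$ for $N=5$, $T_1=T_2=2$, $K_1=K_2=2$.* The conclusion of [5] suggests that $\rho$ may be optimal even for finitely many messages. This example shows that, under (1)–(4), some correction term in (a) is necessary.

Take $q=2$ and regard the indices as bits. User $m$ splits $\theta_m$ into five random bits $s_{m,1},\ldots,s_{m,5}$, uniform subject to having sum $\theta_m$, and sends $s_{m,n}$ to Server $n$. This satisfies (2). The servers share ten independent uniform bits $r_{m,n}$, and we put $r_m=\sum_nr_{m,n}$. Server $n$ returns $b_{m,n}=s_{m,n}+r_{m,n}$ for $m=1,2$. Server 1 also returns the whole shifted database $\mathbf Y(i,j)=\mathbf W(i+r_1,j+r_2)$.

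Each user computes $b_m=\sum_nb_{m,n}=\theta_m+r_m$ for both $m$ and reads $\mathbf Y(b_1,b_2)=\mathbf W(\theta)$. Given $(\theta,Z_1,Z_2)$, the answers are jointly uniform, and $\mathbf W(\theta)$ is a fixed function of them. So $(A_{[1:5]},\mathbf W(\theta))$ is independent of $(\theta,Z_1,Z_2)$, which gives (3). The rate $L/(4L+10)$ exceeds $\rho=1/5$ when $L\ge11$. The users do see the other messages, in shifted positions, which the model permits.

## V. $M$-way Blind $X$-Secure $T$-Private Information Retrieval

### A. Theorem 2: Converse

Let $\mathcal B$ again consist of the $\rho N$ servers with the smallest $d_n$, so that $d(\mathcal B)\le\rho D$. Split the others into sets $\mathcal X,\mathcal T_1,\ldots,\mathcal T_M$ with $|\mathcal X|\le X$ and $|\mathcal T_m|\le T_m$. Construct the $Z_m^i$ as in (6), independently across users and independently of $(\mathbf S_{[1:N]},\widetilde Z)$.

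This time let $U$ contain $\mathbf S_{\mathcal X}$ and $\widetilde Z$ as well as all the $Z_m^i$. Independence and (1) give $H(\mathbf W\mid U)=H(\mathbf W\mid\mathbf S_{\mathcal X})=KL$.

For each $k\in\mathcal K$, run the scheme with user inputs $(k_m,Z_m^{k_m})$, always with the same storage and the same $\widetilde Z$. Let $\mathbf A_n=(A_n^k)_{k\in\mathcal K}$ be the answers of Server $n$. As before, $U$ and these arrays determine $\mathbf W$, and

$$\sum_{k\in\mathcal K}H(A_n^k\mid U)\le\sum_{k\in\mathcal K}H\big(A_n^k\mid Z_1^{k_1},\ldots,Z_M^{k_M}\big)=Kd_n.$$

For $n\in\mathcal B$, this gives $H(\mathbf A_n\mid U)\le Kd_n$. For $n\in\mathcal T_m$, the answer $A_n^k$ does not depend on $k_m$, so $H(\mathbf A_n\mid U)\le Kd_n/K_m$. For $n\in\mathcal X$, the array $\mathbf A_n$ is a function of $U$, so $H(\mathbf A_n\mid U)=0$. Substituting into $KL\le\sum_nH(\mathbf A_n\mid U)$ yields

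$$L\le d(\mathcal B)+\sum_{m=1}^M\frac{d(\mathcal T_m)}{K_m}\le\left(\rho+\frac1{K_{\min}}\right)D.\tag{11}$$

This is (a). $\square$

### B. Theorem 2: Achievability

Let $L=N-X-\sum_mT_m>0$. Define $f_l$, $\alpha_n$, $\lambda_l$, $\widetilde Z$ and the queries (9) as in Section IV-B. For each $l\in[1:L]$ and $k\in\mathcal K$, Server $n$ stores the value at $\alpha_n$ of

$$s_{l,k}(x)=\mathbf W^{(l)}(k)+(x-f_l)\,\widehat z_{l,k}(x),$$

where the $\widehat z_{l,k}$ are independent uniform polynomials of degree less than $X$. By the argument used for the queries, any $X$ servers hold uniform values whatever $\mathbf W$ is, so (1) holds. Since $X<N$, the full storage determines $\mathbf W$.

Write $[\mathbf u]_i$ for the $i$th coordinate of $\mathbf u$. Server $n$ returns $P(\alpha_n)$, where

$$P(x)=\widetilde Z(x)+\sum_{l=1}^L\lambda_l(x)\sum_{k\in\mathcal K}s_{l,k}(x)\prod_{m=1}^M[\mathbf u_{m,l}(x)]_{k_m}.$$

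The degree of $P$ is at most $L-1+X+\sum_mT_m=N-1$, and $P(f_l)=\mathbf W^{(l)}(\theta)$. This gives (4). The proofs of (2) and (3) in Section IV-B apply unchanged, and the rate is $L/N=\rho$. $\square$

## VI. Conclusion

The asymptotic capacity of DB-TPIR follows from one count and one polynomial interpolation. Privacy allows the users to request the whole database while $T_1+T_2$ servers mostly repeat their answers, so the other servers must supply nearly all of it. The count holds for every message size and extends to any number of users and to secure storage. It never uses inter-user privacy, so that requirement has no asymptotic cost in rate. We have not determined the exact capacity for finitely many messages, which can exceed the asymptotic value, as the second example shows.

## References

[1] B. Chor, E. Kushilevitz, O. Goldreich, and M. Sudan, "Private information retrieval," *Journal of the ACM*, vol. 45, no. 6, pp. 965–981, 1998.

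[2] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, vol. 63, no. 7, pp. 4075–4088, 2017.

[3] H. Sun and S. A. Jafar, "The capacity of robust private information retrieval with colluding databases," *IEEE Trans. Inf. Theory*, vol. 64, no. 4, pp. 2361–2370, 2018.

[4] Z. Jia, H. Sun, and S. A. Jafar, "Cross subspace alignment and the asymptotic capacity of $X$-secure $T$-private information retrieval," *IEEE Trans. Inf. Theory*, vol. 65, no. 9, pp. 5783–5798, 2019.

[5] Y. Lu, Z. Jia, and S. A. Jafar, "Double blind $T$-private information retrieval," arXiv:2008.03828, 2020.

[6] J. Zhu, Q. Yan, and X. Tang, "Multi-user blind symmetric private information retrieval from coded servers," arXiv:2111.00467, 2021.

[7] O. Barkol, Y. Ishai, and E. Weinreb, "On $d$-multiplicative secret sharing," *Journal of Cryptology*, vol. 23, no. 4, pp. 580–593, 2010.

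[8] I. Fosli, Y. Ishai, V. I. Kolobov, and M. Wootters, "On the download rate of homomorphic secret sharing," in *Proc. ITCS 2022*, LIPIcs, vol. 215, pp. 71:1–71:22, 2022.

[9] Z. Jia and S. A. Jafar, "On the asymptotic capacity of $X$-secure $T$-private information retrieval with graph-based replicated storage," *IEEE Trans. Inf. Theory*, vol. 66, no. 10, pp. 6280–6296, 2020.

[10] H. Sun and S. A. Jafar, "On the capacity of locally decodable codes," *IEEE Trans. Inf. Theory*, vol. 66, no. 10, pp. 6566–6579, 2020.

[11] A. Shamir, "How to share a secret," *Communications of the ACM*, vol. 22, no. 11, pp. 612–613, 1979.
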